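\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\pd}{\operatorname{pd}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bO}{\mathbf{\Omega}}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Twisted matrix factorizations from a split sequence]{Twisted matrix factorizations\\ from a split exact sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cassidy, Conner, Kirkman and Moore proved that minimal free resolutions
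over a noncommutative hypersurface $A/(f)$, with $A$ left noetherian and
AS-regular, are eventually given by reduced twisted matrix factorizations.
We give a short elementary proof, in which a single split exact sequence
produces the factorization and shows that it is reduced. The argument
applies to any connected graded algebra $A$, provided that the module has
finite Betti numbers over $A/(f)$ and finite projective dimension over $A$.
It also shows that the factorization appears one step earlier, which is
best possible.
\end{abstract}

\maketitle

\section*{Introduction}

Eisenbud \cite{Eis} used matrix factorizations to show that minimal free
resolutions over a local hypersurface ring are eventually periodic.
Cassidy, Conner, Kirkman and Moore \cite{CCKM} carried this result over to
noncommutative graded algebras, where a normal element takes the place of a
central one and the factorizations are twisted by an automorphism. The
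purpose of this paper is to give an elementary proof of their main theorem.

Let $A$ be a connected $\mathbb N$-graded algebra over a field $k$. Fix a
homogeneous normal regular element $f$ of positive degree, with normalizing
automorphism $\sigma$, and put $B=A/(f)$. Each twisted matrix factorization
$(\varphi,\tau)$ of $f$ determines a complex $\bO(\varphi,\tau)$ of free
$B$-modules; see Definition \ref{def:tmf}.

\begin{introthm}[{\cite[Theorems C and 4.7]{CCKM}}]\label{thmA}
Suppose $A$ is left noetherian and Artin-Schelter regular of dimension $d$.
Let $\bQ$ be the minimal graded free resolution of a finitely generated
graded left $B$-module $M$.
\begin{enumerate}
\item The complex $\cdots\to Q_{d+2}\to Q_{d+1}$ is isomorphic to
$\bO(\varphi,\tau)$ for a reduced twisted matrix factorization
$(\varphi,\tau)$ of $f$.
\end{enumerate}
If $\sigma$ has finite order $|\sigma|$, the following hold as well.
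\begin{enumerate}
\item[(2)] After $d+1$ steps, $\bQ$ is periodic of period at most $2|\sigma|$.
\item[(3)] For $M\ne0$, the resolution $\bQ$ is periodic exactly when
$\pd_AM=1$ and $M$ has no nonzero free $B$-summand. The period is then at
most $2|\sigma|$.
\item[(4)] If $\bQ$ is periodic, then $\bQ\cong\bO(\varphi,\tau)$ for a
reduced twisted matrix factorization $(\varphi,\tau)$ of $f$.
\end{enumerate}
\end{introthm}

The proof in \cite{CCKM} follows the commutative pattern. It compares depths
over $A$ and $B$ by a change of rings spectral sequence, and applies
J\o rgensen's Auslander-Buchsbaum formula \cite{Jorg} to find a syzygy of
projective dimension one over $A$. It then splits off the free summands of
that syzygy and keeps track of them by comparing ranks. Later work of Mori
and Ueyama \cite{MU} and of Chen \cite{Chen} reaches more general rings and
proves equivalences of categories, using totally reflexive and Gorenstein
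projective modules.

Our proof uses no depth, duality or derived functors, and no summand has to
be split off. Lift $Q_j$ to a free $A$-module $P_j$, and let
$K_j\subseteq P_j$ be the preimage of the boundaries. There is an exact sequence
\[
0\to K_j\to P_j\oplus fP_{j-1}\to K_{j-1}\to 0
\]
with free middle term. So the $K_j$ are successive syzygies of $M$ over $A$,
and for $j\ge d$ the sequence splits. Applying a retraction to $fP_j$ gives
$fP_j\subseteq A_+K_j$, which makes the inclusions
$fP_j\subseteq K_j\subseteq P_j$ a reduced factorization. This argument
proves more than Theorem \ref{thmA}.

\begin{introthm}[Theorem \ref{main}]\label{thmB}
Let $A$ be any connected graded algebra. If the $Q_j$ are finitely generated
and $\pd_AM\le d$, where $d\ge1$, then the conclusions of Theorem \ref{thmA}
hold, even with $d$ in place of $d+1$. Part {\rm(4)} needs no assumption on
the order of $\sigma$.
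\end{introthm}

Several ingredients have earlier sources. The displayed sequence is an
explicit form of a horseshoe lemma sequence that Chen uses for dimension
shifting \cite[Section 2]{Chen}. The step we have not seen elsewhere is the
use of its splitting to obtain minimality. The description of a matrix
factorization as an inclusion of free modules goes back to \cite{Eis} and is
developed in \cite{BFNS}. Reading a resolution off a descending chain of
submodules, as we do in Proposition \ref{chain}, is a device of Eilenberg,
Nagao and Nakayama \cite{ENN} and of Gruenberg \cite{Gru}. Proposition
\ref{chain} and Lemma \ref{summand} are versions of results in
\cite[Section 2]{CCKM}, and we prove both in full. For commutative
hypersurfaces the improved starting point is known \cite[Section 5.1]{Avr}.

Section \ref{sec:prelim} fixes notation and states the two textbook facts
that we take for granted. Section \ref{sec:tmf} treats factorizations as
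inclusions. The splitting argument and the proofs of Theorems \ref{thmA} and
\ref{thmB} are in Section \ref{sec:hyp}, and Section \ref{sec:ex} gives two
examples.

\section{Preliminaries}\label{sec:prelim}

Modules are graded left modules that are bounded below, homomorphisms have
degree $0$, and $N(n)_i=N_{n+i}$. We write $A_+=\bigoplus_{i>0}A_i$. A free
resolution over $A$ is \emph{minimal} if each differential lands in $A_+$
times its target, and likewise over $B$. The following facts hold over every
connected graded algebra; see \cite[Chapter 1, Section 4]{PP} and
\cite[Lemma 4.1.6]{Wei}.

\begin{enumerate}
\item[(F1)] Projective modules are free. Every module has a minimal free
resolution, unique up to isomorphism of complexes.
\item[(F2)] If $0\to K\to X_{n-1}\to\cdots\to X_0\to M\to0$ is exact, the
$X_i$ are free, and $\pd M\le n$, then $K$ is projective.
\end{enumerate}

Let $e=\deg f>0$. The normalizing automorphism is defined by $af=f\sigma(a)$
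for $a\in A$. Thus $\sigma(f)=f$ and $fA_+=A_+f$. For an $A$-module $N$, let
$N^{tw}$ be $N(-e)$ with the action $a\cdot x=\sigma(a)x$. A homomorphism
$\varphi$ is also a homomorphism between the twisted modules, and as such it
is written $\varphi^{tw}$. Multiplication by $f$ is a homomorphism
$\lambda_f^N:N^{tw}\to N$ with image $fN$. When $N$ is free, $N^{tw}$ is free
and $\lambda_f^N$ is injective, so \emph{$fN$ is a free submodule of $N$.}

Given a complex $\bC:\cdots\to C_1\to C_0$, let $\bC_{\ge j}$ be the complex
$\cdots\to C_{j+1}\to C_j$, with $C_j$ placed in homological degree $0$. We
call $\bC$ \emph{periodic} if $\bC_{\ge p}(n)\cong\bC$ for some $p>0$ and
some shift $n$ of the internal grading. The least such $p$ is the
\emph{period}. We say $\bC$ is \emph{periodic after $j$ steps} if
$\bC_{\ge j}$ is periodic.

\section{Twisted matrix factorizations}\label{sec:tmf}

We begin by recalling the definitions of \cite{CCKM}.

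\begin{defn}\label{def:tmf}
A \emph{twisted matrix factorization} $(\varphi,\tau)$ of $f$ consists of
finitely generated free $A$-modules $F$, $G$ and homomorphisms
$\varphi:F\to G$, $\tau:G^{tw}\to F$ with $\varphi\tau=\lambda_f^G$ and
$\tau\varphi^{tw}=\lambda_f^F$. The complex $\bO(\varphi,\tau)$ is the
reduction modulo $f$ of the sequence
\begin{equation}\label{eq:seq}
\cdots\to G^{tw^2}\xrightarrow{\tau^{tw}}F^{tw}\xrightarrow{\varphi^{tw}}
G^{tw}\xrightarrow{\tau}F\xrightarrow{\varphi}G.
\end{equation}
A factorization is \emph{trivial} if one of its maps is $\lambda_f$ on a free
module of rank one; the other map is then an isomorphism. It is
\emph{reduced} if it is not isomorphic to a factorization with a trivial
direct summand.
\end{defn}

The twists disappear from view if all the modules in \eqref{eq:seq} are
regarded as submodules of the last one.

\begin{defn}
A \emph{pair} $(P,K)$ consists of finitely generated free $A$-modules with
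$fP\subseteq K\subseteq P$. It is \emph{minimal} if $K\subseteq A_+P$ and
$fP\subseteq A_+K$.
\end{defn}

\begin{prop}\label{chain}
If $(P,K)$ is a minimal pair, then the minimal free resolution of $P/K$ over
$B$ is $\bO(\varphi,\tau)$ for a reduced twisted matrix factorization
$(\varphi,\tau)$. If $|\sigma|<\infty$, this resolution is periodic of period
at most $2|\sigma|$.
\end{prop}

\begin{proof}
Let $\varphi:K\to P$ be the inclusion, and define $\tau:P^{tw}\to K$ by
$\tau(x)=fx$. Both $\varphi\tau$ and $\tau\varphi^{tw}$ are multiplication by
$f$, so $(\varphi,\tau)$ is a twisted matrix factorization. The images of
$\varphi$ and $\tau$ lie in $A_+P$ and $A_+K$. Hence neither map restricts to
an isomorphism between nonzero direct summands, and $(\varphi,\tau)$ is reduced.

Write $L_0\supseteq L_1\supseteq\cdots$ for the chain
\[
P\supseteq K\supseteq fP\supseteq fK\supseteq f^2P\supseteq\cdots,
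\]
so that $L_{i+2}=fL_i$. Multiplication by $f^i$ identifies $P^{tw^i}$ with
$L_{2i}$ and $K^{tw^i}$ with $L_{2i+1}$, and turns \eqref{eq:seq} into this
chain of inclusions. Therefore $\bO(\varphi,\tau)$ is the complex of free
$B$-modules
\[
\cdots\to L_2/L_4\to L_1/L_3\to L_0/L_2 .
\]
At $L_i/L_{i+2}$, for $i\ge1$, the kernel and the image both equal
$L_{i+1}/L_{i+2}$. So the complex resolves $L_0/L_1=P/K$. It is minimal
because $L_{i+1}\subseteq A_+L_i$, which holds for $i=0,1$ by hypothesis and
for all $i$ since $fA_+=A_+f$. Finally, if $\sigma^r=1$, then $(-)^{tw^r}$ is
just a shift of the grading, so \eqref{eq:seq} repeats after $2r$ steps.
\end{proof}

The next lemma is needed only for part (3) of the theorem.

\begin{lemma}\label{summand}
Let $(P,K)$ be a pair. Then $fP\subseteq A_+K$ if and only if the $B$-module
$P/K$ has no nonzero free summand.
\end{lemma}

\begin{proof}
A $B$-module has a nonzero free summand precisely when it maps onto some
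$B(n)$. Given a surjection $P/K\to B(n)$, lift it to $\rho:P\to A(n)$. Then
$\rho(K)\subseteq fA$, and $\rho(x)=1$ for some $x\in P$ because $A_0=B_0$.
For degree reasons, $\rho(fx)=f$ does not lie in $A_+fA$, which contains
$\rho(A_+K)$. Hence $fx\notin A_+K$.

Conversely, suppose $x\in P$ is homogeneous and $fx\notin A_+K$. In a
homogeneous basis of $K$, some coordinate of $fx$ is a nonzero scalar, so
there is a homomorphism $\pi:K\to A(n)$ with $\pi(fx)=1$. Since
$fa=\sigma^{-1}(a)f$, the formula $\rho(y)=\sigma(\pi(fy))$ defines a
homomorphism $P\to A(n+e)$. We have $\rho(x)=1$, and
$\rho(y)=f\sigma(\pi(y))$ for $y\in K$. Thus $\rho$ induces a surjection
$P/K\to B(n+e)$.
\end{proof}

\section{Noncommutative hypersurfaces}\label{sec:hyp}

In this section $(\bQ,\partial)$ is the minimal free resolution of a
$B$-module $M$, and each $Q_j$ is assumed to be finitely generated.

\begin{cons}\label{lift}
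Choose finitely generated free $A$-modules $P_j$ with $P_j/fP_j=Q_j$, and
lift the differentials to homomorphisms $\delta:P_{j+1}\to P_j$. The
preimage of $\im\partial_{j+1}$ in $P_j$ is the finitely generated module
\[
K_j=\delta(P_{j+1})+fP_j .
\]
Thus $P_0/K_0\cong M$, and $\bQ_{\ge j}$ is the minimal free resolution of
$P_j/K_j$ over $B$. Since $\bQ$ is minimal,
\[
\delta(P_{j+1})\subseteq A_+P_j
\qquad\text{and}\qquad
fP_j\subseteq K_j\subseteq A_+P_j .
\]
\end{cons}

\begin{prop}\label{key}
If $\pd_AM\le d$, where $d\ge1$, then $(P_j,K_j)$ is a minimal pair for every
$j\ge d$.
\end{prop}

\begin{proof}
We must show that $K_j$ is free and that $fP_j\subseteq A_+K_j$. For $i\ge1$,
exactness of $\bQ$ says that $K_i=\{x\in P_i\mid\delta x\in fP_{i-1}\}$. So
there is an exact sequence
\begin{equation}\label{eq:key}
0\to K_i\xrightarrow{\ x\mapsto(x,\,\delta x)\ }P_i\oplus fP_{i-1}
\xrightarrow{\ (x,y)\mapsto\delta x-y\ }K_{i-1}\to0
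\end{equation}
whose middle term is free. Splice these sequences with
$0\to K_0\to P_0\to M\to0$. By (F2) and (F1), $K_i$ is free for all
$i\ge d-1$.

Now let $j\ge d$. Both $K_j$ and $K_{j-1}$ are free, so \eqref{eq:key} splits
for $i=j$. Let $r:P_j\oplus fP_{j-1}\to K_j$ be a retraction. For $x\in P_j$
we have $fx\in A_+P_j$ and $f\delta x\in fA_+P_{j-1}=A_+fP_{j-1}$. Since
$fx\in K_j$, it follows that
\[
fx=r(fx,\,f\delta x)\in r\bigl(A_+(P_j\oplus fP_{j-1})\bigr)=A_+K_j.\qedhere
\]
\end{proof}

\begin{thm}\label{main}
Let $A$ be a connected graded algebra, $f\in A_+$ a homogeneous normal regular
element with normalizing automorphism $\sigma$, and $B=A/(f)$. Let $M$ be a
$B$-module whose minimal free resolution $\bQ$ has finitely generated terms,
and suppose $\pd_AM\le d$ for an integer $d\ge1$.
\begin{enumerate}
\item For each $j\ge d$, we have $\bQ_{\ge j}\cong\bO(\varphi,\tau)$ for a
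reduced twisted matrix factorization $(\varphi,\tau)$ of $f$.
\item If $|\sigma|<\infty$ and $j\ge d$, then $\bQ_{\ge j}$ is periodic of
period at most $2|\sigma|$.
\item If $|\sigma|<\infty$, then $\bQ$ is periodic exactly when $\pd_AM\le1$
and $M$ has no nonzero free $B$-summand. The period is then at most $2|\sigma|$.
\item If $\bQ$ is periodic, then $\bQ\cong\bO(\varphi,\tau)$ for a reduced
twisted matrix factorization $(\varphi,\tau)$ of $f$.
\end{enumerate}
\end{thm}

\begin{proof}
Parts (1) and (2) follow from Propositions \ref{key} and \ref{chain} and the
uniqueness of minimal resolutions.

Suppose $\bQ\cong\bQ_{\ge p}(n)$ with $p>0$. Iterating gives
$\bQ\cong\bQ_{\ge dp}(dn)$, so $M\cong P/K$ where $P=P_{dp}(dn)$ and
$K=K_{dp}(dn)$. The pair $(P,K)$ is minimal by Proposition \ref{key}, and
Proposition \ref{chain} gives (4). Moreover, $\pd_AM\le1$ because $P$ and $K$
are free, and $M$ has no nonzero free summand by Lemma \ref{summand}. This
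proves one direction of (3).

For the other, suppose $\pd_AM\le1$ and $M$ has no nonzero free summand. Then
$K_0$ is free, so $(P_0,K_0)$ is a pair, and it is minimal by Lemma
\ref{summand}. When $|\sigma|<\infty$, Proposition \ref{chain} shows that
$\bQ$ is periodic of period at most $2|\sigma|$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
A nonzero $B$-module is killed by $f$ and so is not free over $A$. For such a
module, $\pd_AM\le1$ therefore means $\pd_AM=1$, and Theorem \ref{thmB}
follows from Theorem \ref{main}. In Theorem \ref{thmA}, the ring $B$ is left
noetherian, so the $Q_j$ are finitely generated. By the definition of
AS-regularity, $A$ has global dimension $d$. Hence $\pd_AM\le d$ and
$d\ge\pd_AB=1$, and Theorem \ref{main} applies.
\end{proof}

\begin{rmk}
Finite generation of the $Q_j$ served only to make the factorizations have
finite rank. If infinite rank is allowed, the same proofs apply to every
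bounded below $B$-module of finite projective dimension over $A$.
\end{rmk}

\section{Examples}\label{sec:ex}

\begin{example}
The bound $j\ge d$ in Theorem \ref{main} cannot be lowered. Take
$A=k[x_1,\dots,x_d]$, $f=x_1$ and $M=k$. Then $\bQ$ is the Koszul complex on
$x_2,\dots,x_d$, so $Q_{d-1}\ne0$ and $Q_d=0$. In a twisted matrix
factorization $\tau$ is injective, so $F=0$ forces $G=0$. Hence
$\bQ_{\ge d-1}$ does not come from any factorization.
\end{example}

\begin{example}
Let $A=k\langle x,y\rangle\otimes_k k[t]$, with generators of degree one, and
let $f=t^2$. The algebra $A$ is not left noetherian, so Theorem \ref{thmA}
does not apply. However, $\pd_Ak=2$. The minimal resolution of $k$ over $B$
is the tensor product of its minimal resolutions over $k\langle x,y\rangle$
and $k[t]/(t^2)$, and has ranks $1,3,3,3,\dots$. By Theorem \ref{main}, it is
given from $Q_2$ onward by a reduced $3\times3$ matrix factorization of $t^2$.
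\end{example}

\end{document}
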